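\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[top=2cm,left=1.5cm,right=1.5cm,bottom=2cm]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\D{\mathbb D}
\def\K{\mathcal K}
\def\P{\mathcal P}
\def\NN{\mathcal N}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Non-existence of common hypercyclic vectors for scalar perturbations of an operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given an operator $T$ on a complex topological vector space with non-trivial dual, we prove that no vector is hypercyclic for $T+zI$ for all $z$ in a set of positive planar measure. In particular, neither the operators $D+zI$ on the entire functions nor the hypercyclic operators $B+zI$ on $\ell^2$ have a common hypercyclic vector, in contrast with the multiples of $D$ and of $B$. Shkarin had obtained such a conclusion for the family $aT+zI$, which has three real parameters. With two real parameters the problem is critical: the parameters that return to a suitable target at time $n$ have measure $O(1/n)$, which is not summable. We rescale the parameter by the Lipschitz constant function of the family and gain a factor $\log^2 n$ on average over dyadic blocks of times.
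\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex Hausdorff topological vector space and let $T$ be an \emph{operator} on $X$, that is, a continuous linear self-map. A vector $u$ is \emph{hypercyclic} for $T$ if $\{T^nu:n\geq0\}$ is dense, and $HC(T)$ is the set of such vectors. A \emph{common hypercyclic vector} for a family $(T_\lambda)$ is an element of $\bigcap_\lambda HC(T_\lambda)$.

The basic examples are families of multiples. Abakumov and Gordon \cite{AG} found a common hypercyclic vector for $(zB)_{|z|>1}$, where $B$ is the backward shift on $\ell^2$. Costakis and Sambarino \cite{CS} did the same for $(zD)_{z\neq0}$, where $D$ is differentiation on $H(\C)$. Godefroy and Shapiro \cite{GS} had asked whether all hypercyclic adjoint multipliers share a hypercyclic vector, and Aron raised the same question for convolution operators. Shkarin answered both in the negative by means of the following result.

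\begin{theorem}[{\cite[Theorem 1.2]{Shk}}]\label{thm:Shk}
Assume that $X^*\neq\{0\}$. If the operators $aT+zI$, $(a,z)\in\Omega\subset\R_+\times\C$, have a common hypercyclic vector, then $\Omega$ has zero three-dimensional Lebesgue measure.
\end{theorem}

Three real parameters are therefore too many. On the other hand, Shkarin proved that the hypercyclic complex multiples of a single adjoint multiplier, or of a single convolution operator, do have a common hypercyclic vector. His results leave undecided the other natural family with one complex parameter.

\begin{question}\label{Q1}
Can $(T+zI)_{z\in\Omega}$ have a common hypercyclic vector when $\Omega\subset\C$ is a non-empty open set? For instance, is there an entire function which is hypercyclic for every $D+zI$?
\end{question}

The number of parameters does not settle the matter. Borichev's family $sB\oplus tB$ has no common hypercyclic vector (see \cite{AG}), whereas Bayart \cite{Bay} obtained positive results for operator groups in every dimension. We are not aware of an earlier answer to Question \ref{Q1}, even for $B$ or $D$.

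Our starting point is the method of Costa, Ernst, Mestiri and Mouze \cite{CEMM}, which builds on the work of Bayart, Costa and Menet \cite{BCM}. They attach to a family a Lipschitz constant function $F$, so that the $n$-th iterate distinguishes parameters at distance $1/F(n)$. Non-existence is then deduced from a bound for the measure of the return set $\{\lambda:T_\lambda^nu\in V\}$. Since $\frac{d}{dz}(T+zI)^n=n(T+zI)^{n-1}$, our family has $F(n)=n$. But a return set need not lie in a single disc of radius $1/n$. Counting the zeros of a polynomial of degree $n$ leaves room for $n$ such discs, hence for an area of order $1/n$. This is exactly the borderline case, and it raises a second question.

\begin{question}\label{Q2}
Can one choose a target for which the areas of the return sets are summable?
\end{question}

We answer Question \ref{Q2} positively, by studying all the times of a dyadic block together. This gives a complete negative answer to Question \ref{Q1}.

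\begin{theorem}\label{thm:main}
Let $T$ be an operator on $X$, where $X^*\neq\{0\}$, and let $u\in X$. Then the set $\{z\in\C:u\in HC(T+zI)\}$ has zero planar Lebesgue measure.
\end{theorem}

All the operators in the next statement are hypercyclic by \cite{GS}.

\begin{corollary}
The families $(D+zI)_{z\in\C}$ on $H(\C)$ and $(B+zI)_{0<|z|<2}$ on $\ell^2$ have no common hypercyclic vector. Neither does any subfamily indexed by a set of positive measure.
\end{corollary}

Let us describe the mechanism. After the parameter is multiplied by $F(n)$, the orbit is encoded by the successive derivatives $f^{(k)}(s)$ of a polynomial. A return is a point $(s,k)$ at which these derivatives are bounded and do not resemble those of a short sum of exponentials. If there are nearly as many returns as the zero count allows, they accumulate along a plane $\re s=-vk$. Now the derivatives of $e^{\xi s}$ are bounded on this plane only if $\xi$ is real and $|\xi|e^{-v\xi}=1$, an equation with at most three solutions. So $f$ does resemble a short sum of exponentials near the plane, which is a contradiction.

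Section \ref{sec:return} reduces Theorem \ref{thm:main} to an estimate on polynomials. Section \ref{sec:freq} makes the above remark on frequencies quantitative. The plane is constructed in Section \ref{sec:plane}, and the proof is completed in Section \ref{sec:end}. Section \ref{sec:open} lists some open problems. Apart from classical analysis, we use three published results, stated where they are needed: the weak type estimate for the Cauchy transform on Lipschitz graphs, Dorronsoro's theorem, and Wolff's theorem on harmonic measure.

We write $A\lesssim B$ if $A\leq CB$ for a constant $C$, and $\D(s,r)$ for the disc with center $s$ and radius $r$.

\section{Return sets and Lipschitz constants}\label{sec:return}

\begin{notation}
A \emph{point} is a pair $p=(s,k)\in\C\times\Z$. We call $k$ its \emph{time} and $\C\times\{k\}$ its \emph{slice}. For a set $A$ of points, $|A|$ is the sum of the areas of its slices. We put $Q(p,\rho)=\D(s,\rho)\times[k,k+\rho]$.

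Throughout, $m$ is an absolute integer, specified in Section \ref{sec:end}. An entire function $g$ is \emph{$C$-rich} at $(s,k)$ if
\[
|g^{(k+j)}(s)|\leq C\quad(0\leq j\leq2m)\qquad\text{and}\qquad\big|\det\big(g^{(k+i+j)}(s)\big)_{0\leq i,j\leq m}\big|\geq1/C.
\]
\end{notation}

Let $(P_n)_{n\geq0}$ be polynomials with $\deg P_n\leq n$ and $P_n'=nP_{n-1}$. Given a large integer $N$, we rescale by $F(N)=N$ and reverse time:
\[
f_k(s)=P_{2N-k}(s/N),\qquad\text{so that}\qquad f_k'=\lambda_kf_{k+1},\quad\lambda_k=2-k/N.
\]
We only use $k\leq3N/2$, for which $\frac12\leq\lambda_k\leq2$. Fix $C_0>1$. Let $E=E_N$ be the set of points $(s,k)$ with $|s|\leq N$ and $0\leq k<N$ such that $f_k$ is $C_0$-rich at $(s,0)$ and
\begin{equation}\label{eq:E}
|f_k(s)|,\ |f_k'(s)|,\ |f_k''(s)|\geq1/C_0,\qquad\re\big(f_k(s)f_k''(s)/f_k'(s)^2\big)\leq0.
\end{equation}

\begin{theorem}\label{thm:est}
For all sufficiently large $N$, we have $|E_N|\leq N^2/\log^2N$.
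\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} from Theorem \ref{thm:est}]
Since we may add a scalar to $T$, it suffices to consider $|z|\leq1$. Take $\varphi\in X^*\setminus\{0\}$ and put $P_n(z)=\varphi((T+zI)^nu)$. Let $t_0=t_1=1$ and $t_2=-1$, and choose $t_3,\dots,t_{2m}$ successively so that all leading minors of $(t_{i+j})_{0\leq i,j\leq m}$ are non-zero. Let $U$ be a small open neighborhood of $(t_0,\dots,t_{2m})$.

Suppose that $u\in HC(T+zI)$. The adjoint of $T+zI$ has no eigenvector, so the functionals $\varphi\circ(T+zI)^j$ are linearly independent. Hence $(P_n(z),\dots,P_{n-2m}(z))\in U$ for infinitely many $n$. If $N<n\leq2N$ and $k=2N-n$, then
\[
f_k^{(j)}(Nz)=(1+o(1))(n/N)^jP_{n-j}(z)\qquad(j\leq 2m).
\]
Thus $(Nz,k)\in E_N$ for such $n$, provided $U$ is small and $C_0$ and $N$ are large. The set of $z$ such that $(Nz,k)\in E_N$ for some $k$ has area at most $|E_N|/N^2\leq\log^{-2}N$. This is summable over the powers of $2$, and the Borel--Cantelli lemma applies.
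\end{proof}

Richness will be used only through the following lemma.

\begin{lemma}\label{lem:rich}
Let $g=\sum_{i=1}^mq_i(s)e^{\xi_is}$, where the $q_i$ are polynomials of degree at most $d$. The set of $s$ such that $g$ is $C$-rich at $(s,0)$ has area $\lesssim d$, with a constant depending only on $m$ and $C$.
\end{lemma}

\begin{proof}
The $m+1$ vectors $((D+\xi_i)^jq_i)_{i\leq m}$, $0\leq j\leq m$, are dependent over $\C(s)$. By Cramer's rule, $\sum_{j\leq m}a_jg^{(j)}=0$ for some polynomials $a_j$ of degree at most $md$, not all zero. Let $s$ be a rich point which is not a common zero of the $a_j$. Choose $j_0$ with $|a_{j_0}(s)|$ maximal and put $b_j=a_j/a_{j_0}$. For $0\leq i\leq m$,
\[
\sum_jb_jg^{(i+j)}=-\sum_{l=1}^i\binom il\sum_jb_j^{(l)}g^{(i-l+j)}.
\]
The matrix on the left has a bounded inverse, and $b_{j_0}=1$. So $|b_j^{(l)}(s)|\geq c$ for some $j$ and some $1\leq l\leq m$, where $c=c(m,C)\in(0,1)$. Take $l$ minimal and put $\phi=b_j^{(l-1)}$. Then $|\phi(s)|\leq1$ and $|\phi'(s)|\geq c$. There are boundedly many possible $\phi$. Each is rational of degree $\lesssim d$, and $\int_{|\phi|\leq1}|\phi'|^2=\pi\deg\phi$.
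\end{proof}

\section{Localization of frequencies}\label{sec:freq}

In this section all constants are absolute, and $\beta_0,\gamma_0$ are small absolute constants.

\begin{notation}
For an entire function $g$, a \emph{center} $\omega\in\C$ and a \emph{band} $\delta>0$, let
\[
L_{\omega,\delta}g(s,k)=\log\sup_{j\geq0}\delta^{-j}|(D-\omega)^jg^{(k)}(s)|.
\]
The norm $\|g\|=\exp L_{\omega,\delta}g(0,0)$ defines a Banach space $X_{\omega,\delta}$ on which $\|D-\omega\|\leq\delta$, and $L_{\omega,\delta}g(s,k)=\log\|e^{sD}D^kg\|$. Consequently $L=L_{\omega,\delta}g$ is subharmonic in $s$, and
\begin{equation}\label{eq:lip}
|L(s+w,k)-L(s,k)-\re(\omega w)|\leq\delta|w|,\qquad L(s,k+1)\leq L(s,k)+\log(|\omega|+\delta).
\end{equation}
We also use three elementary facts without comment.
\begin{itemize}
\item $\|\Phi(D)\|\leq2\sup_{\D(\omega,2\delta)}|\Phi|$ for holomorphic $\Phi$.
\item $L_{\omega,\delta}g$ decreases when the disc $\D(\omega,\delta)$ is enlarged.
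\item If $\log|g(s+w)|\leq h+\alpha|w|$ for all $w$, then $L_{0,3\alpha}g(s,0)\leq h$.
\end{itemize}
\emph{Moving the origin} to $(s_0,k_0)$ means replacing $g$ by $g^{(k_0)}(s_0+\cdot)$.

A \emph{piece} of degree $d$ is a function $g=q(s)e^{\omega s}$, with $q$ a polynomial of degree $d$, together with a band $\delta$. We then write $Lg=L_{\omega,\delta}g$. The piece is \emph{low} if $\omega=0$, and \emph{narrow} if $4\delta\leq\beta_0|\omega|$. It is \emph{pure} at $(s,k)$ if $Lg(s,k)=\log|g^{(k)}(s)|$.
\end{notation}

\subsection{Functions that are small on a plane}

We call $(\omega,\delta,v,\sigma)$ \emph{admissible} in either of the following cases.
\begin{enumerate}[(A)]
\item $\omega=0$, $v\in\R$ and $\sigma=1+|\log\delta|+|v|\delta$.
\item $\omega>0$, $\beta:=\delta/\omega\leq\beta_0$, $\sigma=\beta|1-\log\omega|+\beta^2$, and $v\in\C$ satisfies
\[
|\omega v-\log\omega|\leq10(\beta+\sigma),\qquad|\re(\omega v)-\log\omega|\leq10\sigma.
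\]
\end{enumerate}
We then put
\[
\psi(\zeta)=\zeta e^{-v\zeta},\qquad\Pi(Z)=\{(iy-vk,k):y\in\R,\ |y|\leq Z/\delta,\ |k|\leq Z/\sigma\}.
\]

\begin{lemma}\label{lem:sub}
Let $(\omega,\delta,v,\sigma)$ be admissible and $0<\gamma\leq\gamma_0$. Then $\log|\psi|\leq C\sigma$ on $\D(\omega,7\delta)$. Moreover, there are at most five intervals of length $\gamma^{1/5}\delta$, one of them centered at $0$ in case (A), such that
\[
\big|\log|\psi|\big|\geq\gamma\sigma\quad\text{on }\D(\eta,\gamma^2\delta)
\]
for every $\eta\in[\omega-5\delta,\omega+5\delta]$ outside these intervals.
\end{lemma}

\begin{proof}
In case (A), $\log|\psi(\delta z)|=\log|z|+\log\delta-v\delta\re z$, which gives the upper bound. Remove the interval $|z|\leq\gamma^{1/5}/2$. For the other real $z$, the function varies by less than $\gamma\sigma$ on $\D(z,\gamma^2)$. So it suffices to cover the real set where its modulus is at most $2\gamma\sigma$. If $\sigma\leq\gamma^{-1/2}$, uniform concavity gives two intervals of length $O(\gamma^{1/4})$ on each side of $0$. Otherwise $|\log\delta-v\delta z|\leq2\gamma^{1/3}\sigma$ on this set. If the set is non-empty, this forces $|v|\delta\gtrsim\sigma$ and confines it to one interval of length $O(\gamma^{1/3})$.

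In case (B), $\log|\psi(\omega)|=O(\sigma)$, and on $\D(\omega,7\delta)$ we have $\omega\psi'/\psi=1-\log\omega+O(\beta+\sigma)$. Hence $|\psi'/\psi|\lesssim\sigma/\delta$. This gives the upper bound and again reduces us to the real set where $|\log|\psi||\leq2\gamma\sigma$. If $|1-\log\omega|\geq C'\beta$ with $C'$ large, the derivative of $\log|\psi|$ along the real line has modulus $\gtrsim\sigma/\delta$. Otherwise $\sigma\lesssim\beta^2$, and the second derivative $-1/\eta^2$ has modulus $\gtrsim\sigma/\delta^2$. In both cases two intervals of length $O(\gamma^{1/2}\delta)$ suffice.
\end{proof}

The proof of the next lemma uses a Gaussian decomposition, as in the FBI transform. Put $c_0=31^{-11}/5$.

\begin{lemma}\label{lem:split}
Let $(\omega,\delta,v,\sigma)$ be admissible, $0<\gamma\leq\gamma_0$ and $Z\geq\gamma^{-20}(1+\sigma)$. Let $p_0$ have time at least $Z/\sigma$, and suppose that $L_{\omega,\delta}g\leq\gamma^9Z$ on $p_0+\Pi(Z)$. Move the origin to $p_0$. Then there are $\kappa\in[\gamma,\gamma^{c_0}]$ and at most five pieces $g_i$, of band $\kappa^{15}\delta$ and degree at most $100\kappa^{30}\gamma Z$, with the following properties.
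\begin{enumerate}[$(i)$]
\item Their centers $\xi_i$ lie in $[\omega-6\delta,\omega+6\delta]$ and are $\kappa\delta$-separated. In case (A), one of them is $0$.
\item $L_{\omega,20\delta}\big(g-\sum g_i\big)(x+iy,0)\leq-\gamma^8Z$ whenever $|y|\leq\gamma Z/\delta$ and $|x|\leq\gamma^8Z/(\omega+\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We measure frequencies in units of $\delta$ and lengths in units of $1/\delta$. Thus $\delta=1$, and $\psi$ enters only through Lemma \ref{lem:sub}. Put $h=\gamma^9Z$, $\lambda=Z/100$ and $G_\eta=e^{-\lambda(D-\eta)^2}$ for $\eta\in\R$, so that $\sqrt{\lambda/\pi}\int G_\eta\,d\eta=I$. Fix $|y_0|\leq Z/2$. For $|k|\leq Z/\sigma$, let $g_{[k]}$ be the original function with its origin moved to $p_0+(iy_0-vk,k)$. Then $g_{[k+1]}=\psi(D)g_{[k]}$.

Let $W(y)=(4\pi\lambda)^{-1/2}e^{-y^2/4\lambda}$, so that $G_\eta=\int W(y)e^{iy(D-\eta)}dy$. Cauchy's estimate with radius $\sqrt{j\lambda}$ gives $|W^{(j)}(y)|\leq(ej/\lambda)^{j/2}\lambda^{-1/2}e^{-y^2/8\lambda}$. The norm of $e^{iyD}g_{[k]}$ is at most $e^h$ for $|y|\leq Z/2$, and at most $e^{h+|y|}$ for all real $y$. Integrating by parts, we obtain
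\begin{equation}\label{eq:gauss}
\|(D-\eta)^jG_\eta g_{[k]}\|\lesssim e^h(ej/\lambda)^{j/2}\qquad(j\geq0).
\end{equation}

Suppose that $|\eta-\omega|\leq5$ and that $\eta$ lies outside the intervals of Lemma \ref{lem:sub}. Let $J=\lfloor\gamma^6Z\rfloor$ and $k=\lfloor J/\sigma\rfloor$. One of $\psi^k$, $\psi^{-k}$ is holomorphic and bounded by $e^{-\gamma J/2}$ on $\D(\eta,\gamma^2)$. Let $P$ be its Taylor polynomial of degree $J-1$ at $\eta$. The $j$-th coefficient of $P$ is at most $e^{-\gamma J/2}\gamma^{-2j}$ in modulus. In the first case write $\psi^k=P+(\zeta-\eta)^JR$, and in the second $1=P\psi^k+(\zeta-\eta)^JR$. The maximum principle on $\D(\omega,6)$ gives $\|R(D)\|\leq(C\gamma^{-2})^J$. Apply the first identity to $G_\eta g_{[-k]}$, or the second to $G_\eta g_{[0]}$. Since $(eJ/\lambda)^{1/2}\lesssim\gamma^3$, estimate \eqref{eq:gauss} yields
\[
\|G_\eta g_{[0]}\|\lesssim e^{h-\gamma J/2}+e^h(C\gamma)^J\leq e^{-\gamma^7Z/3}.
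\]
For $|\eta-\omega|\geq5$ we have directly $\|G_\eta\|\leq2\exp(-\lambda((|\eta-\omega|-2)^2-4))$.

The midpoints of the intervals have at most ten mutual distances. So for some $\kappa=\gamma^{31^lc_0}$ with $0\leq l\leq10$, none of these distances lies in $(\kappa^{31},\kappa]$. We can therefore group the intervals into disjoint sets $S_i\subset[\xi_i-\kappa^{30},\xi_i+\kappa^{30}]$, where the $\xi_i$ satisfy $(i)$. Put $\tilde g_i=\sqrt{\lambda/\pi}\int_{S_i}G_\eta g\,d\eta$. We have shown that $L_{\omega,1}(g-\sum\tilde g_i)(iy_0,0)\leq-\gamma^7Z/4$ for $|y_0|\leq Z/2$.

It remains to truncate. Write $\tilde g_i=e^{\xi_is}\sum a_js^j/j!$. By \eqref{eq:gauss} and $\|D-\xi_i\|\leq7$,
\[
|a_j|\leq Ze^h(b_j/2)^j,\qquad b_j=2\min\big(\kappa^{30}+(ej/\lambda)^{1/2},7\big).
\]
Let $g_i$ retain the terms with $j\leq d:=100\kappa^{30}\gamma Z$. For $j>d$ and $|s|\leq2\gamma Z$ we have $b_j|s|\leq j/10$. Therefore
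\[
\exp L_{\xi_i,14}(\tilde g_i-g_i)(s,0)\leq|e^{\xi_is}|\sum_{j>d}|a_j|b_j^{-j}e^{b_j|s|}\leq|e^{\xi_is}|e^{-d/3}.
\]
Since $d\geq\gamma^{6/5}Z$, this and \eqref{eq:lip} give $(ii)$.
\end{proof}

\subsection{Excluding cancellations}

The pieces might be large where their sum is small. The next two lemmas rule this out at most points of a curve.

\begin{lemma}\label{lem:pure}
Let $g$ be a piece of degree $d$ and band $\theta$, and let $\Gamma$ be a $1$-Lipschitz graph in a slice. The points of $\Gamma$ at which $g$ is not pure have length $\lesssim d/\theta$.
\end{lemma}

\begin{proof}
In this slice the piece is $qe^{\omega s}$ with $\deg q\leq d$, and we may assume $q\neq0$. Let $\nu$ count the zeros of $q$. For every $t>0$, outside a subset of $\Gamma$ of length $\lesssim\nu(\C)/t$, we have
\[
\nu(\D(s,r))\leq tr\quad\text{and}\quad\Big|\int_{|z-s|\geq r}\frac{d\nu(z)}{s-z}\Big|\leq t\qquad\text{for all }r>0.
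\]
The first bound comes from Vitali's lemma. The second is the weak type estimate for the maximal Cauchy transform of a measure on a Lipschitz graph (\cite{CMM}; see \cite[Chapters 2 and 3]{Tol}). For such $s$, split the zeros according to whether $|z-s|<2|w|$. This gives $\log|q(s+w)/q(s)|\leq Ct|w|$ for all $w$, and it suffices to take $t=\theta/3C$.
\end{proof}

\begin{lemma}\label{lem:sep}
If the pieces given by Lemma \ref{lem:split} are all pure at $(s,k)$, then for every $w\in\C$,
\[
\max_iLg_i(s+w,k)\leq L_{\omega,20\delta}\Big(\sum g_i\Big)(s+w,k)+\kappa^{3/2}\delta|w|+C\log(1/\kappa).
\]
\end{lemma}

\begin{proof}
We may take $\delta=1$ and $(s,k)=(0,0)$. Let $i$ maximize $A=|g_i(0)e^{\xi_iw}|$. The left-hand side is at most $\log A+\kappa^{15}|w|$. Put $J=1+\lceil\kappa^2|w|\rceil$ and $R=\prod_{l\neq i}(\zeta-\xi_l)^J$. Let $P$ be $R$ times the Taylor polynomial of degree $J-1$ of $e^{-w(\zeta-\xi_i)}/R$ at $\xi_i$. Cauchy's estimates with radius $\kappa^2$ give $|P|\leq(C\kappa^{-7})^J$ on $\D(\omega,40)$.

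At $\xi_l$, the function $P(\zeta)e^{w(\zeta-\xi_l)}$ agrees to order $J$ with $1$ if $l=i$, and with $0$ otherwise. Its $j$-th Taylor coefficient is at most $(C\kappa^{-7})^J\kappa^{-2j}$ in modulus. By purity,
\[
\Big|P(D)\Big(\sum_lg_l\Big)(w)-e^{\xi_iw}g_i(0)\Big|\leq5A(C\kappa^{-7})^J\sum_{j\geq J}\kappa^{13j}\leq A/2.
\]
Hence $\log A\leq L_{\omega,20}(\sum g_l)(w,0)+CJ\log(1/\kappa)$, and the lemma follows.
\end{proof}

Finally, we recall Dorronsoro's theorem \cite{Dor}. If $w$ is $2$-Lipschitz on $\R^2$ and $S$ is a square, then
\[
\sum_{S'}|S'|^{-1}\inf_{\ell\text{ affine}}\int_{20S'}|w-\ell|^2\lesssim|S|,
\]
where $S'$ runs over the dyadic subsquares of $S$. A Lipschitz function of size $\varepsilon Z$ at one point has comparable size on a disc of radius $\gtrsim\varepsilon Z$. So pigeonholing over $C\gamma^{-50}$ generations gives the following.

\begin{lemma}\label{lem:dor}
Let $w$ be $2$-Lipschitz on a subset of $\R^2$, let $S$ be a square of side $\rho$, and let $0<\gamma\leq\gamma_0$. There is $Z\in[2^{-C\gamma^{-50}}\rho,\gamma\rho]$ such that, for all but a proportion $\gamma^{10}$ of the dyadic subsquares $S'$ of side $Z$, the function $w$ is within $\gamma^{10}Z$ of an affine function on $10S'$. The slopes of this affine function are at most $3$.
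\end{lemma}

\section{Many returns produce a plane}\label{sec:plane}

From now on, we assume for contradiction that
\[
|E|>N^2\Lambda^{-2},\qquad\text{where }\Lambda=\log N,
\]
for infinitely many $N$. We let $N\to\infty$ along these values and pass to subsequences freely. Implicit constants may depend on anything except $N$, whereas numerical exponents are absolute.

Let $v_k=\frac12\log(1+|f_k|^2)$. Its Riesz measure $\mu_k=\frac1{2\pi}\Delta v_k$ has mass at most $2N$ and density $\pi^{-1}|f_k'|^2(1+|f_k|^2)^{-2}$. Let $\mu$ be the measure whose slices are the $\mu_k$. Its mass is $\lesssim N^2$, and its density is $\gtrsim1$ on $E$. This gives the critical bound $|E|\lesssim N^2$.

For a subharmonic function $v\geq0$ with Riesz measure $\nu$, and for $r'\leq r$, the formulas of Jensen and Poisson give
\begin{equation}\label{eq:J}
\nu(\D(s,r))\leq2\sup_{\D(s,2r)}v,\qquad\sup_{\D(s,r)}v\leq3\sup_{\D(s,r')}v+3\nu(\D(s,2r))\log\frac{2r}{r'}.
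\end{equation}

\subsection{Discarding exceptional returns}

\begin{lemma}\label{lem:pers}
Let $h\geq100$ and $r'\leq r/2$. Suppose that $v_k\leq h/100$ on $\D(s,r')$ and $\sup_{\D(s,r)}v_k\geq h$. Then, for an absolute $c>0$,
\[
\mu_{k+j}(\D(s,2r))\gtrsim\frac h{\log(r/r')}\qquad\text{if }0\leq j\leq\frac{ch}{\log(r/r')+|\log(h/r)|}\text{ and }k+j\leq\frac{3N}2.
\]
\end{lemma}

\begin{proof}
On $\D(s,r'/2)$ we have $|f_k^{(j)}|\leq e^{h/100}(2j/r')^j\leq e^{h/50}$. On $\D(s,r)$, the Taylor polynomial of $f_k$ of degree $j-1$ at $s$ is at most $e^{h/100}(r/r')^j\leq e^{h/50}$. The remainder is at most $(er/j)^j\sup|f_k^{(j)}|\leq e^{h/50}\sup|f_k^{(j)}|$. The functions $f_{k+j}$ and $f_k^{(j)}$ differ by a factor between $2^{-j}$ and $2^j$. Hence $v_{k+j}\leq h/10$ on $\D(s,r'/2)$, while $\sup_{\D(s,r)}v_{k+j}\geq9h/10$. Now use \eqref{eq:J}.
\end{proof}

Put $M=\Lambda^{10}$ and $u_k(s)=L_{0,M}f_k(s,0)$. The function $u_k$ is $M$-Lipschitz and subharmonic, and $u_{k+1}\leq u_k+\log(2M)$. Let $E'$ be the set of $(s,k)\in E$ with $u_k(s)\leq\Lambda^3$. The identity in the next proof is an averaged form of Voorhoeve's complex Rolle theorem (\cite{Voo}; see also \cite{NY}).

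\begin{lemma}\label{lem:rolle}
We have $|E\setminus E'|\lesssim N^2\Lambda^{-4}$.
\end{lemma}

\begin{proof}
The points within $N^{-2}$ of a zero of their $f_k$ contribute $O(1)$. For any other $(s,k)\in E$ we have $|f_k(s+w)|\leq C_0(1+N^2|w|)^{2N}$. Put $h(r)=\sup_{\D(s,r)}v_k$. If $(s,k)\notin E'$, there is a largest dyadic $r$ with $h(r)>\max(\Lambda^3,\Lambda^9r)$. It satisfies $2N^{-4}\leq r\leq N$, $h(r)\lesssim N\Lambda$ and $h(8r)\leq8h(r)$. We sort these points into $O(\Lambda^2)$ classes, according to $r$ and to the dyadic $h$ with $h\leq h(r)<2h$.

Fix a class, and use a grid of boxes of side $r$ and duration $h/\Lambda^2$. By Lemma \ref{lem:pers} with $r'=N^{-4}$, a box meeting the class has mass $\gtrsim h^2\Lambda^{-3}$ in a bounded number of neighboring boxes. So there are $\lesssim N^2\Lambda^3h^{-2}$ such boxes.

Put $\omega_j=f_j'/f_j$ and $\theta_j=\overline{\omega_j}/|\omega_j|$. Then $\omega_{j+1}=\omega_j+\omega_j'/\omega_j$ and $\partial\theta_j=-\theta_j\omega_j'/2\omega_j$, where $\partial=\partial/\partial s$. Hence
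\[
R_j:=|\omega_{j+1}|-\re(\theta_j\omega_{j+1})=|\omega_{j+1}|-|\omega_j|+2\re\partial\theta_j.
\]
This also holds for distributions, since $\theta_j$ is bounded and is smooth outside a finite set. We have $R_j\geq0$, and $R_j\geq C_0^{-2}$ on $E$ by \eqref{eq:E}.

Let $(s,k)$ be a latest point of the class in a given box. Integrate the identity against a cut-off which equals $1$ on $\D(s,2r)$ and is supported in $\D(s,3r)$, and sum over the times of the box up to $k$. We find that the measure of the class in the box is
\[
\lesssim rh+\int_{\D(s,3r)}|f_k''/f_k'|\lesssim rh+r\log\frac{\sup_{\D(s,6r)}|f_k'|}{|f_k'(s)|}\lesssim rh,
\]
where the middle step is the Poisson--Jensen formula. The whole class therefore has measure $\lesssim N^2\Lambda^3r/h\lesssim N^2\Lambda^{-6}$.
\end{proof}

\begin{lemma}\label{lem:cubes}
If $N^{1/200}\leq\rho\leq N^{1/10}$, then $E'$ meets at most $\Lambda^{23}(N/\rho)^2$ cubes of a grid of side $\rho$.
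\end{lemma}

\begin{proof}
We may take $\rho$ to be an integer. Cover $|s|\leq N$ by $O(M^2N^2/\rho^2)$ squares of side $\rho/M$. Suppose that $(s',k')$ and $(s,k)$ belong to $E'$, lie over the same square, and satisfy $k'\leq k-2\rho$. Then $u_{k'}(s')\leq\rho$ and $u_k(s')\geq-3\rho$.

Let $j_0$ be the last time in $[k',k-2\rho]$ with $u_{j_0}(s')\leq\rho$. Put $j_1=j_0+2\rho$ if this is at most $k-2\rho$, and $j_1=k$ otherwise. Then $u_{j_1}(s')\geq-3\rho$ and $2\rho\leq j_1-j_0\leq4\rho$. For $j_0\leq j\leq j_0+\rho/\Lambda$ we have $u_j\leq3\rho$ on $\D(s',\rho/M)$. On the other hand, Cauchy's estimate gives
\[
u_{j_1}(s')\leq\sup_{\D(s',r)}u_j+(j_1-j)\log\big(2(j_1-j)/r\big),
\]
so that $\sup_{\D(s',r)}u_j\geq20\rho$ for $r=e^{26}\rho$. By \eqref{eq:J}, the Riesz measures of these $u_j^+$ have total mass $\gtrsim\rho^2\Lambda^{-2}$ in $\D(s',2r)$.

Such discs overlap $O(M^2)$ times, and the Riesz measures of all the $u_j^+$ have total mass $O(N^2)$. Over each square, choose a maximal $2\rho$-separated set of times of $E'$, and apply the above to consecutive times. Altogether there are $O(M^2\Lambda^2N^2/\rho^2)$ chosen times, which proves the lemma.
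\end{proof}

Let $E''$ be the set of $p\in E'$ such that
\begin{equation}\label{eq:frost}
|E\cap Q(p,\rho)|\geq\Lambda^{-27}\rho^2\qquad\text{for all dyadic }\rho\in[N^{1/100},N^{1/10}].
\end{equation}
In a cube of side $\rho/2$, the points of $E'$ violating \eqref{eq:frost} at scale $\rho$ all lie in $Q(p,\rho)$, where $p$ is an earliest one. So Lemma \ref{lem:cubes} gives $|E'\setminus E''|\lesssim N^2\Lambda^{-3}$. Hence $|E''|\gtrsim N^2\Lambda^{-2}$.

\subsection{Choosing a scale}

We next look for a box in which the growth rate is stable over many scales. Put $K=\exp(\Lambda^{1/3})$. For a polynomial $f$, let $\mu^f$ be the measure defined like $\mu$, with $f^{(k)}$ in place of $f_k$.

\begin{proposition}\label{prop:box}
There are a polynomial $f$, numbers $\delta\in[\Lambda^{-26},\Lambda^{12}]$ and $r\leq N^{1/10}$ with $\tau_0:=r/K\geq N^{1/100}$, and a set of points $\K$ with the following properties. Here $h=\delta r$ and $\vartheta=h/(1+|\log\delta|)$.
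\begin{enumerate}[label={(K\arabic*)}]
\item $\K\subset\D(0,4r)\times[0,\vartheta]$ and $\mu^f(\K)\gtrsim h\vartheta$.
\item $L_{0,\delta}f\leq C\delta\tau_0$ on $\K$ and at the origin.
\item In each slice, the part of $\K$ in a disc of radius $\tau\geq\tau_0$ has $\mu^f$-mass $\lesssim\delta\tau$.
\item If $p\in\K$ and $\Lambda^{50}\tau_0\leq\rho\leq r$, then $f$ is $C$-rich on a subset of $Q(p,\rho)$ of measure $\gtrsim\Lambda^{-27}\rho^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\NN_\rho=\bigcup_{p\in E''}Q(p,\rho)$. Its $\mu$-mass increases with $\rho$ and lies between $cN^2\Lambda^{-2}$ and $CN^2$. By pigeonholing, there are $r_0<r_1$ in $[N^{1/100},N^{1/10}]$ with
\begin{equation}\label{eq:nogain}
\log(r_1/r_0)=\Lambda^{1/2},\qquad\mu(\NN_{r_1}\setminus\NN_{r_0})\leq\Lambda^{-1/3}\mu(\NN_{r_0}).
\end{equation}
Put $\rho_0=\sqrt{r_0r_1}$ and $\alpha_n=2^{400n}\Lambda^{-26}$. Let $A_n$ be the set of $(s,k)\in\NN_{r_0}$ such that
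\[
\sup_{\D(s,\tau)}v_k\geq\alpha_n\tau\qquad\text{for some }\tau\in[\rho_0K^{-n},\rho_0K^n]\text{ with }\tau\geq r_0.
\]
By \eqref{eq:J} and Lemma \ref{lem:cubes}, $\mu(\NN_{r_0}\setminus A_0)\lesssim N^2\Lambda^{-3}$. On $\NN_{r_0}$ we have $u_k\leq2Mr_0$, so $A_n$ is empty once $\alpha_n\geq\Lambda^{11}$. Choose $n$ maximizing $2^n\mu(A_n)$, and put $\alpha=\alpha_n$. Then $2^n\leq\Lambda^{1/10}$, and
\begin{equation}\label{eq:tail}
\mu(A_n)\gtrsim\Lambda^{-1/10}\mu(\NN_{r_0}),\qquad\mu(A_{n+j})\leq2^{-j}\mu(A_n).
\end{equation}

For $(s,k)\in A:=A_n\setminus A_{n+1}$, choose a radius $r$ witnessing that it belongs to $A_n$. We may apply Lemma \ref{lem:pers} with $r/r'$ bounded. It shows that the box $\D(s,2r)\times[k,k+t]$, where $t=c\alpha r/(1+|\log\alpha|)$, has mass $\gtrsim\alpha rt$. By \eqref{eq:J}, the part of $A$ in its fivefold enlargement has mass $\lesssim\alpha rt$. These boxes are homothetic and lie in $\NN_{r_1}$. Vitali's lemma gives disjoint ones with total mass $\gtrsim\mu(A_n)$. Fix a large constant $j$. By \eqref{eq:nogain} and \eqref{eq:tail}, one of these boxes has half of its mass in $\NN_{r_0}\setminus A_{n+j}$. Let $\K$ be that part of the box, and let $(s_0,k_0)\in A$ and $r$ be the point and the radius defining the box. At this point and at every $(s,k)\in\K$,
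\begin{equation}\label{eq:growth}
\sup_{\D(s,\tau)}v_k\lesssim\alpha\tau\qquad(r/K\leq\tau\leq Kr).
\end{equation}

Put $g(s)=f_{k_0}(s_0+s/\lambda_{k_0})$, and transfer $\K$ to these coordinates. For $k\leq N^{1/3}$, the function $g^{(k)}(s)$ equals $f_{k_0+k}(s_0+s/\lambda_{k_0})$ up to a constant factor $1+o(1)$. Let $f$ be the Taylor polynomial of $g$ of degree $J=\lceil\Lambda^{30}\alpha r\rceil$. By \eqref{eq:growth} and Cauchy's estimates, $L_{0,C\alpha}f(0,0)\leq C\alpha\tau_0$, and $|f-g|\leq e^{-J}$ on $\D(0,\Lambda r)$. So the derivatives of $f-g$ of order at most $J/\Lambda^2$ are bounded by $e^{-J/2}$ on $\D(0,10r)$. This error is negligible in all four statements.

Take $\delta=C'\alpha$ with $C'$ a large constant. Then (K1) holds, and (K3) follows from \eqref{eq:growth} and \eqref{eq:J}. For $(s,k)\in\K$ we have $\log|f^{(k)}(s+w)|\leq C\alpha(\tau_0+|w|)$. Indeed, this is \eqref{eq:growth} when $|w|\leq r$, and it follows from \eqref{eq:lip} and the bound at the origin when $|w|\geq r$. This proves (K2).

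Finally, each $p\in\K$ belongs to $Q(p',r_0)$ for some $p'\in E''$. Apply \eqref{eq:frost} to $p'$ at a dyadic scale close to $\rho/10$. The resulting box lies in $Q(p,\rho)$, except for at most $r_0$ initial slices. By \eqref{eq:J}, each of them meets $E$ in an area $\lesssim M\rho$. Since $r_0M\rho=o(\Lambda^{-27}\rho^2)$, we get (K4).
\end{proof}

\subsection{The blow-up}

Part $(i)$ of the next lemma is a weak form of Grishin's lemma. For part $(ii)$ we use Wolff's theorem \cite{Wol}: the harmonic measure of a plane domain with non-polar complement is carried by a set of $\sigma$-finite length.

\begin{lemma}\label{lem:wolff}
\begin{enumerate}[$(i)$]
\item If $0\leq v\leq V$ are subharmonic, then $\Delta v|_{\{V=0\}}\ll\Delta V$.
\item If $V\geq0$ is subharmonic and Lipschitz on $\C$, then $\limsup_{\tau\to0}\Delta V(\D(s,\tau))/\tau>0$ for $\Delta V$-almost every $s\in\{V=0\}$.
\end{enumerate}
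\end{lemma}

\begin{proof}
$(i)$ If $V(s)=0$, Jensen's formula gives $\int_0^r\Delta v(\D(s,\tau))\frac{d\tau}\tau\leq\int_0^r\Delta V(\D(s,\tau))\frac{d\tau}\tau$ for small $r$. So the ratio of the two masses does not tend to infinity at $s$, as it would at almost every point for the singular part.

$(ii)$ Otherwise there is a compact set $S\subset\{V=0\}$ of positive mass on which the density vanishes. After removing thin neighborhoods of countably many null lines, we may assume that $S$ is totally disconnected. Since $V$ is locally bounded, $\Delta V$ does not charge polar sets. So $\C\setminus S$ has a Green function $G$ with pole at infinity, and $G=0$ quasi-everywhere on $S$. The maximum principle gives $V\leq CG$ near $S$. By $(i)$ and Wolff's theorem, $\Delta V|_S$ is carried by a set of $\sigma$-finite length. A measure with zero density on such a set gives it no mass, a contradiction.
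\end{proof}

Rescaling at points of almost maximal gradient, as we do below, is a familiar device in free boundary problems (see \cite{AC}).

\begin{proposition}\label{prop:plane}
After a rotation of the $s$-plane, there are a point $p_0$, a number $Z\in[h/\Lambda,h\Lambda]$ and an admissible quadruple $(0,\delta,v,\sigma)$ such that
\begin{enumerate}[$(i)$]
\item $L_{0,\delta}f\leq o(Z)$ on $p_0+\Pi(2Z)$;
\item the points of $\K$ at distance $o(Z/\delta)$ from $p_0+\Pi(Z)$, within their slice, have $\mu^f$-mass $\gtrsim Z^2/\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $t\geq0$, consider the functions $h^{-1}(L_{0,\delta}f)^+(rs,\lfloor t\vartheta\rfloor)$. Consider also the images of $(h\vartheta)^{-1}\mu^f|_\K$ in the coordinates $(s,t)$. The functions are locally bounded, and they are subharmonic and $1$-Lipschitz in $s$. After subtracting $t$, they are non-increasing in $t$ up to $o(1)$. By the theorems of Ascoli and Helly, we may assume that they converge to $V_t(s)$, locally uniformly in $s$, for $t=0$ and for all $t$ outside a countable set. We may also assume that the measures converge to a measure $\nu$, which is non-zero by (K1).

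The same compactness applies to rescalings $\tau^{-1}V_{t_0+\tau t}(s_0+\tau s)$, the measure being divided by $\tau^2$. By a diagonal argument, any iterated limit of such rescalings is a limit of rescalings of the original sequence, with factors in $[1/\Lambda,\Lambda]$.

\emph{Step 1: a limit which is harmonic where it is positive.} By (K2) and (K3), $\nu$ is carried by $\{V=0\}$. Let $\bar v$ be a weak limit of the functions $\frac1{2h}\log(1+|f^{(k)}|^2)$ in the coordinates $(s,t)$. For almost every $t$, the function $\bar v_t$ is subharmonic and $0\leq\bar v_t\leq V_t$. Moreover $\nu\leq\Delta\bar v_t\,dt$. Lemma \ref{lem:wolff}$(i)$ gives $\nu=\phi\,\Delta V_t\,dt$, with $\phi=0$ on $\{V>0\}$.

Choose a Lebesgue point $(s_0,t_0)$ of $\phi$ with $c_1:=\phi(s_0,t_0)>0$, where $t_0$ is outside the countable set above. We may require that $s_0$ be a density point of $\{V_{t_0}=0\}$ for $\Delta V_{t_0}$, and that it satisfy Lemma \ref{lem:wolff}$(ii)$. Blow up at this point, along scales that realize the positive upper density, and call the limit $W$. A disc of radius $\tau$ has $\Delta V_t$-mass $O(\tau)$. Hence:
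\begin{itemize}
\item $W_0\not\equiv0$ and $W_0(0)=0$;
\item $W_t$ is harmonic on $\{W_t>0\}$, for $t=0$ and for almost every $t>0$;
\item the limit measure is $c_1\Delta W_t\,dt$.
\end{itemize}

\emph{Step 2: a linear slice.} Let $a=\sup_{\{W_0>0\}}|\nabla W_0|\in(0,1]$. Rescale around points $(s_l,0)$ with $|\nabla W_0(s_l)|\to a$, using the factors $W_0(s_l)$. The last two properties pass to the limit, which we still call $W$. Now $|\nabla W_0|$ attains its maximum at a point where $W_0>0$. So $W_0$ is affine on that component of $\{W_0>0\}$. After a rigid motion, $W_0(x+iy)=ax$ for $x\geq0$.

\emph{Step 3: later slices.} Realize $W$ as a limit of the original sequence, and move the origin accordingly. Let $Z$ be $h$ times the rescaling factor. The unit of length is then $Z/\delta$, and the unit of time is $Z/(1+|\log\delta|)$. Put $\omega=a\delta$. We may assume that $\log\omega/(1+|\log\delta|)$ tends to a limit $b$, and we put $\ell=ax+bt$.

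Fix a time $t$ of convergence, with corresponding integer $k\leq tZ$. Consider the $X_{0,\delta}$-valued functions
\[
q(s)=e^{-\omega s}e^{sD}f,\qquad q_k=\Big(1+\frac1\omega\frac d{ds}\Big)^kq=\omega^{-k}e^{-\omega s}e^{sD}D^kf.
\]
With $J=\lceil(1+t)Z\rceil$ and $\rho=100J/\omega$, we claim that
\[
\|q_k(s)\|\leq2\sup_{\D(s,\rho)}\|q\|,\qquad\|q(s)\|\leq2\sup_{\D(s,\rho)}\|q_k\|+e^{-J}\sup_{\D(s,\rho)}\|q\|.
\]
The first inequality is Cauchy's estimate. For the second, write $1=P(z)(1+z)^k+\sum_{J\leq j<2J}e_jz^j$, where $P$ is the Taylor polynomial of $(1+z)^{-k}$ of degree $J-1$. The $j$-th coefficient of $P$ is at most $(2J)^j/j!$ in modulus, and $|e_j|\leq8^J$. So Cauchy's estimate applies again.

By Step 2, $\log\|q\|=o(Z)$ locally uniformly in the rescaled half-plane $x>0$. Hence, in a half-plane far to the right, $W_t\leq\ell$, with equality at some interior point. By the maximum principle, $W_t=\ell$ in that half-plane. For almost every $t$, harmonic continuation now gives $W_t=\ell$ on $\{\ell\geq0\}$.

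Thus $W_t$ vanishes on the line $\{\ell=0\}$. Since $W_t\geq0$, the measure $\Delta W_t$ gives this line mass at least $a$ per unit length. The plane $\{\ell=0\}$ has the required form, with $v\delta=b(1+|\log\delta|)/a$. We take $p_0$ on it at the rescaled time $3$. Monotonicity in $t$ extends the upper bound from almost every time to all times, which gives $(i)$. The convergence of the measures gives $(ii)$.
\end{proof}

\section{A plane carries few returns}\label{sec:end}

We keep the notation of Propositions \ref{prop:box} and \ref{prop:plane}, and we put
\[
\Theta=\exp(\Lambda^{1/4}),\qquad H=\Theta\tau_0,\qquad\rho_*=\Theta^2\tau_0,\qquad H_1=\Theta^3\tau_0,\qquad M_1=\Lambda^{13}.
\]
Every fixed power of $\Lambda$ is $o(\Theta)$, and every fixed power of $\Theta$ is $o(K)$.

\begin{notation}
A \emph{fiber} is a line $\{\im s=y\}\times\{k\}$, which we identify with $(y,k)$. A set of points \emph{fills} a rectangle of fibers if it meets a proportion $\gtrsim1$ of them, in outer measure. By averaging, it then fills one cell of any partition of the rectangle. A point $p$ is \emph{heavy} if $f$ is $C$-rich on a subset of $Q(p,\rho_*)$ of measure $\gtrsim\Lambda^{-27}\rho_*^2$.

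A \emph{configuration} consists of a square of fibers of side at least $r\Theta^{-O(1)}$, a set $\P$ of heavy points which fills it, and pieces $g_i$ such that, after moving the origin,
\begin{equation}\label{eq:conf}
Lg_i(p)\leq\Lambda^{O(1)}H,\qquad L_{0,M_1}\Big(f-\sum g_i\Big)(p)\leq-H_1+O(1)\qquad(p\in\P).
\end{equation}
At most one piece is low. The others are narrow, and their centers make a small angle with the real axis.
\end{notation}

All the bands and non-zero centers that occur will have modulus between $\Lambda^{-O(1)}$ and $10\Lambda^{12}$. We shall use the following two remarks repeatedly.

\begin{remark}\label{rem:thin}
By \eqref{eq:lip}, the bound in Lemma \ref{lem:split}$(ii)$ persists, with $\gamma^8Z/2$ in place of $\gamma^8Z$, for a duration $Z/\Lambda^C$. Here $C$ is a large constant, so that the plane barely moves meanwhile. The decomposition is therefore valid near the plane over a \emph{thin rectangle}, of width $\gamma Z/\delta$ and duration $Z/\Lambda^C$. In every application $\gamma^8Z\geq4H_1$, so the error can be absorbed in \eqref{eq:conf}.
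\end{remark}

\begin{remark}\label{rem:graph}
Let $g\neq0$ be a narrow piece with center $\omega$ and band $\theta$. Rotate so that $\omega>0$, and put $\beta=\theta/\omega$ and $\sigma=\beta|1-\log\omega|+\beta^2$. With $Y=D/\omega-1$ we have $\|Y\|\leq\beta$ and
\[
e^{sD}D^k=e^{\omega s}\omega^k\exp\big((\omega s+k)Y+k(\log(1+Y)-Y)\big).
\]
So the increments of $Lg-\omega\re s-k\log\omega$ are at most $\beta|\omega(s-s')+k-k'|+\beta^2|k-k'|$. Hence $\Gamma_g:=\{Lg=0\}$ is a graph
\[
\omega\re s=-k\log\omega+w(\im s,k),
\]
where $w$ is $2$-Lipschitz in the variables $(\theta\im s,\sigma k)$. In the original coordinates, each fiber meets $\Gamma_g$ exactly once. The two parametrizations of $\Gamma_g$ give comparable measures, and they differ by a $\Lambda^{O(1)}$-bi-Lipschitz map. Passing from one to the other therefore costs a constant factor in proportions and a factor $\Lambda^{O(1)}$ in the size of squares.
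\end{remark}

\subsection{The first decomposition}

\begin{lemma}\label{lem:first}
There is a configuration with at most five pieces. One of them, $g_1$, has center of modulus $\gtrsim\delta$ and satisfies $|g_1^{(k)}(s)|=1$ for all $(s,k)\in\P$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a small constant, and put $\ell=\gamma Z/\delta$. Cut $p_0+\Pi(Z)$ into thin rectangles of width $\ell$ and duration $\rho'$. Over one of them, the points in Proposition \ref{prop:plane}$(ii)$ form a set $\K'$ of mass at least $c_2\delta\ell\rho'$, where $c_2$ does not depend on $\gamma$. Apply Lemma \ref{lem:split} and Remark \ref{rem:thin} there. Let $g_0$ be the low piece. For $p\in\K'$, put $d(p)=\max_{i\neq0}Lg_i(p)$.

Suppose that $d(p)\leq-H$. By (K2), the densities of $\mu^f$ and $\mu^{g_0}$ at $p$ differ by at most $e^{-H/2}$. Hence these points have mass at most $\deg g_0+o(1)\lesssim\kappa^{30}\delta\ell$ in each slice. We discard them.

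For any other $p$, choose $i\neq0$ with $Lg_i(p)=d(p)$, and put $\tau(p)=4\max(d(p),H)/|\xi_i|$. The disc of radius $\tau(p)$ around $p$ meets $\Gamma_{g_i}$ in length at least $\tau(p)$. Discard $p$ if the points of this intersection at which some piece is impure have length at least $\tau(p)/2$. By Lemma \ref{lem:pure}, Vitali's lemma and (K3), the discarded mass is $\lesssim\kappa^{15}\delta\ell$ in each slice. If $\gamma$ is small enough, half of the mass of $\K'$ remains.

For a remaining $p$, apply Lemma \ref{lem:sep} at a pure point of its disc. Together with (K2), it gives
\[
d(p)\leq o(H)+4\kappa^{1/2}\max(d(p),H).
\]
So $d(p)\leq H$, and $\tau(p)$ is comparable to $H/\delta$. By (K3), there are $\gtrsim\ell\rho'\delta/H$ disjoint discs of this kind with the same index, say $i=1$. Let $\P$ be the set of points of $\Gamma_{g_1}$ in these discs at which all pieces are pure. It fills the slightly enlarged thin rectangle, hence also a square of side $\rho'$. Its points are heavy by (K4), and $|g_1^{(k)}(s)|=1$ there by purity. Finally, $L_{0,\delta}f\leq CH$ on $\P$ by (K2), so Lemma \ref{lem:sep} with $w=0$ gives \eqref{eq:conf}.
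\end{proof}

\subsection{Narrowing the bands}

From now on $\gamma=\Lambda^{-1/250}$. With this choice, Lemma \ref{lem:dor} shrinks a square by a factor of at most $\Theta$. A \emph{guide} of a configuration is a narrow piece $g_*$, with center of modulus $\gtrsim\delta$ and band at most $\Lambda^{-28}$, such that $|Lg_*|\leq\Lambda^{O(1)}H$ on $\P$.

\begin{lemma}\label{lem:move}
Let $g$ be a piece of band $\theta\leq\delta$ in a configuration. If $g$ is low, assume that there is a guide. After shrinking the square and $\P$, we can replace $g$ by at most five pieces of band at most $4\gamma^{c_0}\theta$, and obtain a new configuration.
\end{lemma}

\begin{proof}
In both cases we first construct a plane on which $g$ is small.

\emph{Case 1: $g$ is narrow}, with center $\omega$. If the points where $Lg\leq-H_1$ fill the square, we keep only these points and delete $g$. Otherwise we keep the points where $|Lg|\leq H_1$. Put $\Gamma=\Gamma_g$, and let $p'$ be the point of $\Gamma$ on the fiber of $p$. Then $|p-p'|\lesssim|Lg(p)|/|\omega|$.

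Use the coordinates of Remark \ref{rem:graph}. By Lemma \ref{lem:dor}, the points $p'$ fill a square $S'$ of side $Z\geq r\Theta^{-O(1)}$ such that $w$ is within $\gamma^{10}Z$ of an affine function on $10S'$. We may take $S'$ away from the boundary of the initial square. If $a$ and $b$ are the slopes of the affine function, its graph is the plane
\[
s=\text{const}+(i+a\beta)y-k(\log\omega-b\sigma)/\omega.
\]
On this plane, $Lg\leq2\gamma^{10}Z$ over $10S'$. A rotation by an angle of at most $3\beta$ makes $i+a\beta$ imaginary, and it moves the center by at most $3\theta$. Note that $\beta|\log\omega|\leq\beta+\sigma$. It follows that the rotated plane is admissible of type (B), with center $\omega$ and band $4\theta$.

\emph{Case 2: $g$ is low.} Put $\Gamma=\Gamma_{g_*}$, and let $p'$ be the point of $\Gamma$ on the fiber of $p$. Then $|p-p'|$ and $Lg(p')$ are at most $\Lambda^{O(1)}H$. Rotate so that the center $\omega_*$ of the guide is positive. Put $v=\omega_*^{-1}\log\omega_*$ and $\sigma=1+|\log\theta|+|v|\theta$.

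In the coordinates $(\theta\im s,\sigma k)$, apply Lemma \ref{lem:dor} to the distance to the set of the points $p'$. We get a square $S'$ of side $Z\geq r\Theta^{-O(1)}$, filled by these points, such that the distance is within $\gamma^{10}Z$ of an affine function on $10S'$. The distance is non-negative and vanishes somewhere in $S'$. So it is $O(\gamma^{10}Z)$ on $10S'$.

For the guide, the ratio of band to center is $O(\Lambda^{-2})$, and $\theta\lesssim\omega_*$. By Remark \ref{rem:graph}, $\Gamma$ stays within $Z/(\Lambda\theta)$ of a plane $\re s=\text{const}-vk$ over $10S'$. For every point of this plane over $5S'$, there is an earlier point $p'$ at distance $O(\gamma^{10}Z)$ in the above coordinates. By \eqref{eq:lip}, $Lg\leq\gamma^9Z$ on that part of the plane. This plane is admissible of type (A).

\emph{Conclusion.} In both cases, Lemma \ref{lem:split} applies at every point of the plane over $S'$. The distance of the points $p$ to the plane is much smaller than the one allowed in part $(ii)$ of that lemma. Choose a thin rectangle filled by the points $p'$, and split $g$ over it. By Lemma \ref{lem:pure}, the new pieces $g_i$ are all pure at $p'$, except on a proportion $O(\kappa^{15})=o(1)$ of the rectangle. We discard the exceptions. For the other points, Lemma \ref{lem:sep} gives
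\[
\max_iLg_i(p)\leq\max(Lg(p),-2H_1)+4\kappa^{3/2}\theta|p-p'|+O(\log\Lambda).
\]
The middle term is at most $|Lg(p)|/2$ in Case 1, and at most $\Lambda^{O(1)}H$ in Case 2. So \eqref{eq:conf} holds. In Case 1, the new centers are within $30\theta$ of the old one. In Case 2, they are real multiples of the center of the guide, and the non-zero ones belong to narrow pieces by Lemma \ref{lem:split}$(i)$. The angles with the real axis therefore remain small over any bounded number of steps.
\end{proof}

Put $G=\lceil2\cdot10^4/c_0\rceil$ and $m=5^{G+1}$. These numbers are absolute, as required in Section \ref{sec:return}.

\begin{proof}[Proof of Theorem \ref{thm:est}]
Start from the configuration of Lemma \ref{lem:first}. Apply Lemma \ref{lem:move} to $g_1$ and to its descendants until their bands are at most $\Lambda^{-28}$. This takes at most $G$ generations. On $\P$, the sum of the final descendants has modulus $1+o(1)$. After shrinking $\P$, one of them has modulus $\gtrsim1$ on $\P$, so it is a guide. Now treat the other pieces in the same way. We obtain a configuration with at most $m$ pieces $g_i$, with centers $\xi_i$ and bands $\theta_i\leq\Lambda^{-28}$.

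Put $\ell_*=\Lambda^{28}M_1\rho_*$. In some slice, $\P$ meets a proportion $\gtrsim1$ of an interval of fibers of length $\ell_*$. So it contains points $p_1,\dots,p_n$ of this slice, with $n\gtrsim\ell_*/\rho_*$, whose boxes $Q(p_j,\rho_*)$ are disjoint. They all lie near the graph of the guide, so $|p_j-p_1|\leq3\ell_*$.

Move the origin to $p_1$. Let $\tilde g_i$ be obtained from $g_i$ by truncating its polynomial factor at degree $d=\lceil20M_1\rho_*\rceil$. Then $L_{\xi_i,2\theta_i}(g_i-\tilde g_i)(p_1)\leq Lg_i(p_1)-d\log2$. Applying \eqref{eq:lip} to both sides, we get
\[
L_{\xi_i,2\theta_i}(g_i-\tilde g_i)(p_j)\leq Lg_i(p_j)+9\theta_i\ell_*-d\log2\leq-4M_1\rho_*.
\]
By \eqref{eq:conf} and \eqref{eq:lip}, at every $(s,k)\in\bigcup_jQ(p_j,\rho_*)$ the derivatives of $f-\sum\tilde g_i$ of orders $k,\dots,k+2m$ are uniformly $o(1)$. The points $p_j$ are heavy. Hence $\sum\tilde g_i$ is $2C$-rich on a set of measure
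\[
\gtrsim n\Lambda^{-27}\rho_*^2\gtrsim\Lambda M_1\rho_*^2.
\]
This set lies in at most $\rho_*+1$ slices. By Lemma \ref{lem:rich}, applied to each derivative of $\sum\tilde g_i$, its measure is $\lesssim d\rho_*\lesssim M_1\rho_*^2$. Since $\Lambda\to\infty$, this is a contradiction. Theorems \ref{thm:est} and \ref{thm:main} are proved.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:open}

\subsection{The size of the parameter set}

Theorem \ref{thm:Shk} says that almost every slice $\{a=\text{const}\}$ of the parameter set is null. Theorem \ref{thm:main}, applied to $aT$, shows that every slice is null. It also applies to weak topologies, so it holds for weakly hypercyclic vectors on Banach spaces. Our gain over the critical estimate is only logarithmic, and it gives no information on Hausdorff dimension.

\begin{question}
Can the set $\{z\in\C:u\in HC(T+zI)\}$ have Hausdorff dimension greater than $1$?
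\end{question}

\subsection{Other families with one complex parameter}

The families $(zT)$ and $(T+zI)$ have the same Lipschitz constant function and the same number of parameters, yet they behave in opposite ways. In our proof the difference comes from Lemma \ref{lem:sub}, that is, from the strict concavity of $\log|\xi|$ on each half-line. For other families this function is replaced by another one, and our argument does not apply as it stands.

\begin{question}
Can $(I+zT)_{z\in\Omega}$ have a common hypercyclic vector for a non-empty open set $\Omega\subset\C$? Which holomorphic one-parameter families of convolution operators on $H(\C)$ have one?
\end{question}

\end{document}
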